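\documentclass[a4paper,twoside,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}{Condition}[section]
\numberwithin{equation}{section}
\def\im{\mathrm{i}}
\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\def\Re{\operatorname{Re}}

\begin{document}

\title[A short proof of Borel summability]{A short proof of the Borel summability of formal solutions of higher-order linear differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nemes proved that the formal solutions of a class of $n^{\text{th}}$-order linear differential equations with a large parameter are Borel summable, uniformly on unbounded domains of the independent variable. We give a short, self-contained proof of his theorem, with all of its quantitative assertions. The Borel transform is obtained on its whole domain from one series of successive approximations, which is dominated by an exponential series. No Gevrey-type estimates for coefficients or remainders are needed. The argument also gives the larger radius of convergence that Nemes predicted for the Borel transform, and an example shows that this radius is best possible.
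\end{abstract}
\maketitle

\section{Introduction and main results}\label{intro}

This paper concerns the linear differential equation of order $n\ge2$
\begin{equation}\label{ode}
\bigg(-\frac{\d^n}{\d\xi^n}+\sum_{k=0}^{n-2}u^{n-k}\psi_k(u,\xi)\frac{\d^k}{\d\xi^k}\bigg)W(u,\xi)=0,
\end{equation}
in which $u$ is a large complex parameter and
\begin{equation}\label{psiexp}
\psi_k(u,\xi)\sim\delta_{0,k}+\sum_{m=1}^\infty\frac{\psi_{k,m}(\xi)}{u^m}.
\end{equation}
The variable $\xi$ ranges over a domain $\Delta$ in the plane, or on a Riemann surface spread without ramification over the plane. Write $\omega_j=\e^{2\pi\im j/n}$. To each $0\le j\le n-1$ there corresponds a formal, and usually divergent, solution
\begin{equation}\label{formal}
\exp\big(\omega_ju\xi+X_j(\xi)\big)\bigg(1+\sum_{m=1}^\infty\frac{\mathsf{A}_{j,m}(\xi)}{u^m}\bigg).
\end{equation}

For $n=2$ these are the WKB solutions. Their Borel summability was studied by Dunster, Lutz and Sch\"afke \cite{DLS}, Bodine and Sch\"afke \cite{BS}, Koike and Sch\"afke (see \cite[\S1.2.3]{Iwaki}), Nemes \cite{Nemes21} and Nikolaev \cite{Nik23}, among others. A recurring idea in this literature is to write down a partial differential equation for the Borel transform and to integrate it along its characteristics.

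For arbitrary $n$, summability was proved by Nemes \cite[Theorem 1.1]{Nemes}. He found that his Borel-plane argument from \cite{Nemes21} does not carry over to non-terminating expansions \eqref{psiexp}, and so he took another route. He first bounds the $\mathsf{A}_{j,m}$ and all their derivatives by a long induction. He then bounds the remainder of \eqref{formal} at every order by means of an integral equation, and finally inverts the Laplace transform. There are also general summation theorems for nonlinear systems, due to Nikolaev \cite{Nik26} and to Alameddine, Laub and Marchal \cite{ALM}. The proof in \cite{Nik26} is short: it combines a contraction argument with factorial remainder estimates and the Nevanlinna--Sokal theorem. However, it gives locally uniform summability, for sufficiently large $\Re(u)$ and with a Borel strip of unspecified width. Nemes's theorem is uniform in $\xi$, specifies the strip, preserves the half-plane in $u$, and gives a rate of decay at infinity.

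Our aim is to show that the Borel-plane method does prove the whole theorem, and in a few pages. We begin with the hypotheses, which are those of \cite{Nemes} except that the width of the strip is left free. For $r>0$, let $B(r)$ be the disc $|t|<r$, and let $U(r)$ be the set of points at distance less than $r$ from $[0,+\infty)$.

\begin{condition}\label{cond}
There are constants $R,c,\rho>0$ and $\sigma'\ge0$, and analytic functions $\Psi_0,\dots,\Psi_{n-2}$ on $U(R)\times\Delta$, such that
\[
|\Psi_k(t,\xi)|\le c\frac{\e^{\sigma'\Re(t)}}{1+|\xi|^{1+\rho}}
\quad\text{and}\quad
\psi_k(u,\xi)=\delta_{0,k}+\int_0^{+\infty}\e^{-ut}\Psi_k(t,\xi)\d t
\]
for $t\in U(R)$, $\xi\in\Delta$ and $\Re(u)>\sigma'$.
\end{condition}

Cauchy's inequalities and integration by parts then give \eqref{psiexp}, with $\psi_{k,m}(\xi)=\partial_t^{m-1}\Psi_k(0,\xi)$.

For $\ell\ne j$ put $\theta_{j,\ell}=-\arg(\omega_\ell-\omega_j)$. Given $d>0$, let $\Gamma_j(d)$ be any non-empty subdomain of $\Delta$ such that, for every $\xi\in\Gamma_j(d)$,
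\begin{enumerate}[(i)]
\item the open disc of radius $d$ about $\xi$ lies in $\Delta$;
\item the rays $\xi+\tau\e^{\im\theta_{j,\ell}}$, $\tau\ge0$, lie in $\Gamma_j(d)$ for all $\ell\ne j$.
\end{enumerate}
Define $\theta_j$ by $\e^{\im\theta_j}=-1/\omega_j$. Then
\begin{equation}\label{cot}
\frac1{\omega_\ell-\omega_j}=\frac{\e^{\im\theta_j}}2\Big(1+\im\cot\frac{\pi(\ell-j)}n\Big)\qquad(\ell\ne j).
\end{equation}
Hence $\theta_j$ bisects the sector spanned by the directions $\theta_{j,\ell}$, as in \cite{Nemes}. With indices taken modulo $n$, we have
\begin{equation}\label{bisect}
\e^{\im\theta_{j,j+1}}+\e^{\im\theta_{j,j-1}}=2\sin(\pi/n)\,\e^{\im\theta_j}.
\end{equation}
In particular, the ray $\mathscr{P}_j(\xi)$ given by $\xi+\tau\e^{\im\theta_j}$, $\tau\ge0$, stays in $\Gamma_j(d)$ if it starts there.

The series \eqref{formal} is normalised at the infinite end of this ray. We take
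\begin{equation}\label{X}
X_j(\xi)=-\frac1n\sum_{k=0}^{n-2}\omega_j^{k+1}\int_{\mathscr{P}_j(\xi)}\psi_{k,1}(\zeta)\d\zeta
\end{equation}
and write $\mathcal{D}f=f'+X_j'f$. We put $\mathsf{A}_{j,0}=1$, $\mathsf{A}_{j,m}=0$ for $m<0$, and
\begin{equation}\label{rec}
\begin{split}
\mathsf{A}_{j,m}(\xi)={}&\frac1n\sum_{p=2}^n\binom np\omega_j^{1-p}\int_{\mathscr{P}_j(\xi)}\mathcal{D}^p\mathsf{A}_{j,m+1-p}(\zeta)\d\zeta\\
&-\frac1n\sum_{k=0}^{n-2}\sum_{p=0}^k\sum_{\substack{q\ge1\\p+q\ge2}}\binom kp\omega_j^{k+1-p}\int_{\mathscr{P}_j(\xi)}\psi_{k,q}(\zeta)\mathcal{D}^p\mathsf{A}_{j,m+1-p-q}(\zeta)\d\zeta
\end{split}
\end{equation}
for $m\ge1$. This is the recurrence of \cite{Nemes}, where $\mathcal{D}^pf=\e^{-X_j}(\e^{X_j}f)^{(p)}$ is expanded in Bell polynomials. The convergence of the integrals will be established along with the theorem.

\begin{theorem}\label{main}
Assume Condition \ref{cond} with $R\le2d\sin(\pi/n)$, and let $0\le j\le n-1$. Equation \eqref{ode} has exactly one solution
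\begin{equation}\label{W}
W_j(u,\xi)=\exp\big(\omega_ju\xi+X_j(\xi)\big)\big(1+\eta_j(u,\xi)\big)
\end{equation}
such that $\eta_j$ is analytic in $\{u:\Re(u)>\sigma'\}\times\Gamma_j(d)$ and satisfies there
\begin{equation}\label{limit}
\lim_{\tau\to+\infty}(\partial_\xi^s\eta_j)(u,\xi+\tau\e^{\im\theta_j})=0\qquad(0\le s\le n-2).
\end{equation}
For this solution,
\begin{equation}\label{laplace}
\eta_j(u,\xi)=\int_0^{+\infty}\e^{-ut}F_j(t,\xi)\d t,
\end{equation}
where $F_j$ is analytic in $U(R)\times\Gamma_j(d)$ and
\begin{equation}\label{taylor}
F_j(t,\xi)=\sum_{m=0}^\infty\frac{\mathsf{A}_{j,m+1}(\xi)}{m!}t^m\qquad\text{on }B(R)\times\Gamma_j(d).
\end{equation}
Given $\sigma>\sigma'$ and $0<r<R$, there is a constant $K$, depending only on $\sigma$, $r$, $n$ and the constants of Condition \ref{cond}, such that
\begin{equation}\label{Fbound}
|F_j(t,\xi)|\le K\e^{\sigma\Re(t)}\sum_{\ell\ne j}\frac1{(\max(1,\Re(\xi\e^{-\im\theta_{j,\ell}})))^\rho}\qquad\text{on }U(r)\times\Gamma_j(d).
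\end{equation}
Furthermore, for every $\sigma>\sigma'$, the expansion
\begin{equation}\label{asym}
\eta_j(u,\xi)\sim\sum_{m=1}^\infty\frac{\mathsf{A}_{j,m}(\xi)}{u^m}\qquad(u\to\infty,\ \Re(u)\ge\sigma)
\end{equation}
holds uniformly on $\Gamma_j(d)$.
\end{theorem}

\paragraph{\emph{Remarks.}}
\begin{enumerate}[(i)]\itemsep0.5em
\item Theorem 1.1 of \cite{Nemes} is the case $R=\mathfrak{a}_nd$, where $\mathfrak{a}_n$ is the positive root of $(1+\mathfrak{a}_n)^n=1+2n\mathfrak{a}_n$. (Condition \ref{cond} is assumed there on a larger set $U(\mathfrak{a}_nd')\times\Delta$, with $d'>d$.) This value of $R$ is admissible. Indeed, the binomial theorem gives $\binom n2\mathfrak{a}_n^2\le n\mathfrak{a}_n$, and so
\[
\mathfrak{a}_n\le\frac2{n-1}\le\frac4n\le2\sin\frac\pi n.
\]

\item For $n\ge3$ the middle inequality is strict, so our theorem allows a wider strip. The radius $2d\sin(\pi/n)$ for \eqref{taylor} was predicted in Remark (ii) of \cite[\S1]{Nemes}. We obtain it whenever Condition \ref{cond} holds with this value of $R$.

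\item Integration along characteristics in the Borel plane is taken from the second-order theory cited above, especially \cite{DLS,Nemes21}. Majorants of the form $V^m/m!$ are classical for Volterra equations \cite[Ch.~6]{Olver} and for kernels of transformation operators \cite[Ch.~3]{Marchenko}. Such kernels were constructed for higher-order equations with coefficients analytic in a sector by Khachatryan \cite{Kh}, whose paper we cite from memory. Our contribution is the choice of the domain $\Omega(r)$ and the function $h$ in Section \ref{borel}. With them, one majorant covers all $n$ families of characteristics, the convolution term and complex values of $t$. No result from the cited works is used in the proof.
\end{enumerate}

The proof occupies the next three sections. In Section \ref{system} we rewrite \eqref{ode} as a first-order system. In Section \ref{borel} we solve the corresponding problem in the Borel plane, and in Section \ref{solutions} we read off the theorem. Section \ref{application} shows that the restriction on $R$ cannot be relaxed, and Section \ref{discussion} contains closing comments. The routine derivation of \eqref{rec} is given in Appendix \ref{app}.

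\section{Reduction to a first-order system}\label{system}

From now on $j$ is fixed, and we abbreviate
\[
\Gamma=\Gamma_j(d),\qquad\lambda_\ell=\omega_\ell-\omega_j,\qquad\mu=2\sin(\pi/n),\qquad x(\xi)=\Re(\xi\e^{-\im\theta_j}).
\]
For $\ell\ne j$, the number $1/\lambda_\ell$ has argument $\theta_{j,\ell}$, and \eqref{cot} gives
\begin{equation}\label{lambda}
\mu\le|\lambda_\ell|\le2,\qquad x(1/\lambda_\ell)=\tfrac12.
\end{equation}
Vectors and matrices are indexed by $0,\dots,n-1$ and carry the Euclidean norm and its operator norm. We write $\mathbf{e}_j$ for the $j^{\text{th}}$ unit vector. Let $\Lambda=\operatorname{diag}(\lambda_0,\dots,\lambda_{n-1})$, and let $Q$ be the matrix with entries
\[
Q_{\ell p}(t,\xi)=\frac{\omega_\ell}n\sum_{k=0}^{n-2}\omega_p^k\Psi_k(t,\xi).
\]
We shall use the Laplace--Carson transform $\mathcal{C}H(u,\xi)=u\int_0^{+\infty}\e^{-ut}H(t,\xi)\d t$, which leaves constants unchanged.

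\begin{lemma}\label{syslemma}
Let $\Re(u)>\sigma'$. The relations
\begin{equation}\label{change}
u^{-k}\partial_\xi^kW=\e^{\omega_ju\xi}\sum_{\ell=0}^{n-1}\omega_\ell^ky_\ell\qquad(0\le k\le n-1)
\end{equation}
put the solutions $W$ of \eqref{ode} in one-to-one correspondence with the solutions $y$ of
\begin{equation}\label{sys}
\partial_\xi y=(u\Lambda+\mathcal{C}Q)y.
\end{equation}
\end{lemma}

\begin{proof}
Denote the right-hand side of \eqref{change} by $Z_k$, so that $Z_n=Z_0$. The map $y\mapsto(Z_0,\dots,Z_{n-1})$ is invertible, and
\[
Z_k'-uZ_{k+1}=\e^{\omega_ju\xi}\sum_{\ell=0}^{n-1}\omega_\ell^k(y_\ell'-u\lambda_\ell y_\ell).
\]
The companion system of \eqref{ode} says that the left-hand side vanishes for $k\le n-2$, and that for $k=n-1$ it equals $g=\sum_{p=0}^{n-2}(\mathcal{C}\Psi_p)Z_p$. By discrete Fourier inversion, this is equivalent to $y_\ell'-u\lambda_\ell y_\ell=\frac1n\omega_\ell\e^{-\omega_ju\xi}g$ for all $\ell$, which is \eqref{sys}.
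\end{proof}

\section{Successive approximation in the Borel plane}\label{borel}

We look for a solution of \eqref{sys} in the form $y=\mathcal{C}Y$. Multiplication by $\mathcal{C}Q$ then corresponds to the operation
\[
(Q\star Y)(t,\xi)=Q(0,\xi)Y(t,\xi)+\int_0^t(\partial_tQ)(t-s,\xi)Y(s,\xi)\d s,
\]
where the integral is taken along a segment. Let $\nu(t)$ be the distance from $t$ to $[0,+\infty)$. For $0<r\le R$, define the open set
\[
\Omega(r)=\{(t,\xi_0+w):\xi_0\in\Gamma,\ \nu(t)+\mu|w|<r\}.
\]
Because $R\le\mu d$, we have $U(r)\times\Gamma\subseteq\Omega(r)\subseteq U(r)\times\Delta$. This section is devoted to the following result.

\begin{proposition}\label{prop}
There is an analytic function $Y:\Omega(R)\to\mathbb{C}^n$ such that
\begin{equation}\label{pde}
\partial_\xi Y-\Lambda\partial_tY=Q\star Y,\qquad Y_\ell(0,\xi)=0\quad(\ell\ne j).
\end{equation}
Moreover, for all $\sigma>\sigma'$ and $0<r<R$,
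\begin{equation}\label{Ybound}
|Y(t,\xi)-\mathbf{e}_j|\le\frac{C\e^{\sigma|t|}}{(\max(1,x(\xi)))^\rho}\qquad\text{on }\Omega(r),
\end{equation}
where $C$ depends only on $\sigma$, $r$, $n$ and the constants of Condition \ref{cond}.
\end{proposition}

Fix $\sigma>\sigma'$ and $0<r<R$. We shall integrate the $\ell^{\text{th}}$ equation in \eqref{pde} along the following characteristic, which starts at $(t,\xi)$:
\[
\gamma_\ell(\tau)=
\begin{cases}
\big((1-\tau)t,\ \xi+\tau t/\lambda_\ell\big),\quad0\le\tau\le1,&\text{if }\ell\ne j,\\
\big(t,\ \xi+\tau\e^{\im\theta_j}\big),\quad0\le\tau<+\infty,&\text{if }\ell=j.
\end{cases}
\]
Its second coordinate is denoted by $\zeta$. The proof rests on the fact that a single function,
\[
h(t,\xi)=x(\xi)-\kappa\nu(t),\qquad\kappa=2/\mu\ge1,
\]
increases at a definite rate along all of these paths.

\begin{lemma}\label{geometry}
Let $(t,\xi)\in\Omega(r)$.
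\begin{enumerate}[(i)]
\item If $s$ is on the segment from $0$ to $t$, then $(s,\xi)\in\Omega(r)$ and $h(s,\xi)\ge h(t,\xi)$.
\item Each path $\gamma_\ell$ lies in $\Omega(r)$, and $|\d\zeta|\le\kappa\,\d h$ along it.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $\nu(\tau t)=\tau\nu(t)$ for $\tau\ge0$. For (ii), write $\xi=\xi_0+w$ as in the definition of $\Omega(r)$. If $\ell=j$, then $\zeta=(\xi_0+\tau\e^{\im\theta_j})+w$ and $|\d\zeta|=\d h$, so both claims hold. If $\ell\ne j$, split $t=t_0+t_1$ with $t_0\ge0$ and $|t_1|=\nu(t)$. Then\footnote{On a Riemann surface, $\xi+w$ means the endpoint of the lifted segment, which depends analytically on $(\xi,w)$. Our two formulae for $\zeta$ define continuous curves in $\Delta$ lying over straight lines, so they supply the required lifts.}
\[
\zeta=(\xi_0+\tau t_0/\lambda_\ell)+(w+\tau t_1/\lambda_\ell).
\]
The first bracket belongs to $\Gamma$, and by \eqref{lambda},
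\[
\nu((1-\tau)t)+\mu|w+\tau t_1/\lambda_\ell|\le(1-\tau)\nu(t)+\mu|w|+\tau\nu(t)<r.
\]
Thus $\gamma_\ell$ lies in $\Omega(r)$. Using \eqref{lambda} again, we find
\[
\frac{\d h}{\d\tau}=x(t/\lambda_\ell)+\kappa\nu(t)\ge\frac{t_0}2-\frac{|t_1|}\mu+\frac{2|t_1|}\mu\ge\frac{|t|}2\ge\frac1\kappa\bigg|\frac{\d\zeta}{\d\tau}\bigg|.\qedhere
\]
\end{proof}

This lemma reduces our estimates to integrals in the real variable $h$. For real $a$, put
\[
v(a)=(1+|a|)^{-1-\rho},\qquad V(a)=\int_a^{+\infty}v(b)\d b.
\]
The function $V$ is decreasing, is bounded by $2/\rho$, and equals $(1+a)^{-\rho}/\rho$ for $a\ge0$.

\begin{lemma}\label{integrate}
Let $m\ge0$, and let $G$ be an analytic function on $\Omega(r)$ with $|G|\le\e^{\sigma|t|}v(h)V(h)^m/m!$. Then $I_\ell G(t,\xi)=-\int_{\gamma_\ell}G\,\d\zeta$ is analytic on $\Omega(r)$, and
\[
(\partial_\xi-\lambda_\ell\partial_t)I_\ell G=G,\qquad|I_\ell G|\le\kappa\e^{\sigma|t|}\frac{V(h)^{m+1}}{(m+1)!}.
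\]
If $\ell\ne j$, then also $I_\ell G(0,\xi)=0$.
\end{lemma}

\begin{proof}
The first coordinate of $\gamma_\ell$ has modulus at most $|t|$. Therefore, by Lemma \ref{geometry}(ii),
\[
\int_{\gamma_\ell}|G|\,|\d\zeta|\le\kappa\e^{\sigma|t|}\int_{h(t,\xi)}^{+\infty}v(a)\frac{V(a)^m}{m!}\d a=\kappa\e^{\sigma|t|}\frac{V(h(t,\xi))^{m+1}}{(m+1)!}.
\]
If $\ell\ne j$, then $I_\ell G=-\lambda_\ell^{-1}\int_0^1tG(\gamma_\ell(\tau))\d\tau$ is analytic and vanishes at $t=0$. The differential equation follows on integrating the chain-rule identity
\[
(\partial_\xi-\lambda_\ell\partial_t)\big[tG(\gamma_\ell(\tau))\big]=\lambda_\ell\,\partial_\tau\big[(1-\tau)G(\gamma_\ell(\tau))\big].
\]
If $\ell=j$, then $\lambda_\ell=0$. Truncating the path at $\tau=T$ gives an analytic function with $\xi$-derivative $G(t,\xi)-G(t,\xi+T\e^{\im\theta_j})$. As $T\to+\infty$, this function tends to $I_jG$ and its derivative tends to $G$, both locally uniformly.
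\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
On $\Omega(r)$ we have $|h|\le|\xi|+\kappa R$, so $(1+|\xi|^{1+\rho})^{-1}$ is at most a constant multiple of $v(h)$. Condition \ref{cond} and Cauchy's inequality in the first variable therefore give a constant $C_1$ such that
\begin{equation}\label{Qbound}
|Q(s,\xi)|+|(\partial_tQ)(s,\xi)|\le C_1\e^{\sigma'|s|}v(h(t,\xi))\qquad\big(s\in U(r),\ (t,\xi)\in\Omega(r)\big).
\end{equation}
Define vector functions $H_m$ by
\[
H_0=\mathbf{e}_j,\qquad(H_{m+1})_\ell=I_\ell\big[(Q\star H_m)_\ell\big].
\]
Put $C_2=C_1(1+(\sigma-\sigma')^{-1})$ and $M=n\kappa C_2$. We claim that $H_m$ is analytic on $\Omega(r)$ and that
\begin{equation}\label{Hbound}
|H_m|\le\e^{\sigma|t|}\frac{(MV(h))^m}{m!}.
\end{equation}
This is clear for $m=0$. Suppose that it holds for some $m$. By Lemma \ref{geometry}(i), $Q\star H_m$ is analytic on $\Omega(r)$, and $V(h(s,\xi))\le V(h(t,\xi))$ in the integral defining it. Hence \eqref{Qbound} yields
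\[
|Q\star H_m|\le C_1v(h)\frac{(MV(h))^m}{m!}\bigg(\e^{\sigma|t|}+\int_0^{|t|}\e^{\sigma'(|t|-b)+\sigma b}\d b\bigg)\le C_2\e^{\sigma|t|}v(h)\frac{(MV(h))^m}{m!}.
\]
Lemma \ref{integrate}, applied to each component, now proves the claim for $m+1$.

The definition of $H_m$ involves neither $\sigma$ nor $r$, and the sets $\Omega(r)$ exhaust $\Omega(R)$. Thus $Y=\sum_{m\ge0}H_m$ converges locally uniformly on $\Omega(R)$ and may be differentiated term by term. Summing the relations $(\partial_\xi-\Lambda\partial_t)H_{m+1}=Q\star H_m$ and $(H_m)_\ell(0,\xi)=0$, $\ell\ne j$, gives \eqref{pde}. Finally, on $\Omega(r)$,
\[
|Y-\mathbf{e}_j|\le\e^{\sigma|t|}\big(\e^{MV(h)}-1\big)\le M\e^{2M/\rho}\e^{\sigma|t|}V(x(\xi)-\kappa R),
\]
which implies \eqref{Ybound}.
\end{proof}

\section{Recovering the exact solutions}\label{solutions}

In this section we deduce Theorem \ref{main} from Proposition \ref{prop}.

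\subsection*{The Borel transform}
Formula \eqref{X} reads $X_j(\xi)=I_jQ_{jj}(0,\xi)$. By \eqref{Qbound} and Lemma \ref{integrate} with $m=0$, it defines a bounded analytic function on $\{\xi:(0,\xi)\in\Omega(r)\}$ for each $r<R$. This function has derivative $Q_{jj}(0,\xi)$ and tends to $0$ along each ray $\mathscr{P}_j(\xi)$. At $t=0$, the $j^{\text{th}}$ equation in \eqref{pde} says that $\e^{-X_j(\xi)}Y_j(0,\xi)$ has derivative zero. By \eqref{Ybound}, this product tends to $1$ along the same rays. Consequently,
\begin{equation}\label{Y0}
Y(0,\xi)=\e^{X_j(\xi)}\mathbf{e}_j.
\end{equation}
We define an analytic function on $\Omega(R)\supseteq U(R)\times\Gamma$ by
\[
F_j(t,\xi)=\e^{-X_j(\xi)}\sum_{\ell=0}^{n-1}\partial_tY_\ell(t,\xi).
\]
Let $r<R$ and $r'=(r+R)/2$. Every point of $\Omega(r)$ is the centre of a polydisc in $\Omega(r')$ with the fixed radii $(r'-r)/2$ and $(r'-r)/(2\mu)$. By Cauchy's inequalities, each partial derivative of $Y-\mathbf{e}_j$ obeys a bound of the form \eqref{Ybound}, and each derivative of $\e^{-X_j}$ is bounded. Hence, for all $p,s\ge0$, $\sigma>\sigma'$ and $0<r<R$,
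\begin{equation}\label{Fder}
|\partial_t^p\partial_\xi^sF_j(t,\xi)|\le\frac{C_{p,s}(\sigma,r)\,\e^{\sigma|t|}}{(\max(1,x(\xi)))^\rho}\qquad\text{on }U(r)\times\Gamma.
\end{equation}
On $U(r)$ we have $|t|\le\Re(t)+2r$. Also, by \eqref{bisect}, at least one of the numbers $\Re(\xi\e^{-\im\theta_{j,j\pm1}})$ is at most $\sin(\pi/n)x(\xi)\le\max(1,x(\xi))$. Thus \eqref{Fbound} follows from the case $p=s=0$ of \eqref{Fder}.

\subsection*{Existence}
Let $\Re(u)>\sigma'$ and $\xi\in\Gamma$, and put $y=\mathcal{C}Y$. The bounds above hold for every $\sigma>\sigma'$, so we may differentiate under the integral sign and integrate by parts. This gives
\begin{equation}\label{parts}
y=Y(0,\xi)+\int_0^{+\infty}\e^{-ut}\partial_tY\,\d t,\qquad\mathcal{C}Q=Q(0,\xi)+\int_0^{+\infty}\e^{-ut}\partial_tQ\,\d t.
\end{equation}
Since $\Lambda Y(0,\xi)=0$, the first identity shows that $\mathcal{C}(\Lambda\partial_tY)=u\Lambda y$. The second, together with the convolution theorem, shows that $\mathcal{C}(Q\star Y)=(\mathcal{C}Q)y$. Thus $\mathcal{C}$ transforms \eqref{pde} into \eqref{sys}, and by Lemma \ref{syslemma} the function $W_j=\e^{\omega_ju\xi}\sum_\ell y_\ell$ solves \eqref{ode}. By \eqref{Y0} and \eqref{parts}, it has the form \eqref{W}, with $\eta_j$ given by \eqref{laplace}. The analyticity of $\eta_j$ and the limits \eqref{limit} follow from \eqref{Fder}, because $x(\xi+\tau\e^{\im\theta_j})=x(\xi)+\tau$.

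\subsection*{The expansions}
Put $a_m(\xi)=\partial_t^{m-1}F_j(0,\xi)$ for $m\ge1$. Integrating \eqref{laplace} by parts $N$ times, we obtain
\begin{equation}\label{remainder}
\eta_j(u,\xi)-\sum_{m=1}^{N-1}\frac{a_m(\xi)}{u^m}=\frac1{u^N}\bigg(a_N(\xi)+\int_0^{+\infty}\e^{-ut}\partial_t^NF_j(t,\xi)\d t\bigg).
\end{equation}
Apply \eqref{Fder} with $(\sigma+\sigma')/2$ in place of $\sigma$. It shows that the bracket, and each of its $\xi$-derivatives, is bounded for $\Re(u)\ge\sigma$ and $\xi\in\Gamma$. Therefore $\eta_j\sim\sum_{m\ge1}a_mu^{-m}$ uniformly, and this expansion may be differentiated term by term in $\xi$. It follows that \eqref{formal}, with the $a_m$ as coefficients, solves \eqref{ode} formally. By \eqref{Fder}, each $a_m$ and each of its derivatives is bounded on $\Gamma$ and tends to $0$ along the rays $\mathscr{P}_j(\xi)$. Comparing powers of $u$ now gives $a_m=\mathsf{A}_{j,m}$ (see Lemma \ref{reclemma}). This proves \eqref{asym}, and \eqref{taylor} is the Taylor series of $F_j(\cdot,\xi)$ in $B(R)$.

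\subsection*{Uniqueness}
Let $W$ be the difference of two solutions of the form \eqref{W} that are analytic and satisfy \eqref{limit}. Fix a real $u>\sigma'$ and a point $\xi\in\Gamma$, and let $\zeta=\xi+\tau\e^{\im\theta_j}$. Since $X_j$ and its derivatives are bounded,
\[
\lim_{\tau\to+\infty}\e^{-\omega_ju\zeta}W^{(k)}(\zeta)=0
\]
for $k\le n-2$. By \eqref{ode}, this also holds for $k=n$. Taylor's formula gives
\[
|W^{(n-1)}(\zeta)|\le2\max|W^{(n-2)}|+\max|W^{(n)}|,
\]
with the maxima taken over the segment from $\zeta$ to $\zeta+\e^{\im\theta_j}$, so it holds for $k=n-1$ as well. The vector $y$ attached to $W$ by \eqref{change} therefore tends to $0$ along $\mathscr{P}_j(\xi)$.

Now $\Re(\e^{\im\theta_j}\lambda_\ell)=\Re(1-\omega_\ell/\omega_j)\ge0$ for every $\ell$. Hence \eqref{sys} implies $\frac{\d}{\d\tau}|y|^2\ge-2|\mathcal{C}Q||y|^2$, and so
\[
|y(\xi)|\le|y(\xi+\tau\e^{\im\theta_j})|\exp\bigg(\int_{\mathscr{P}_j(\xi)}|\mathcal{C}Q(u,\zeta)|\,|\d\zeta|\bigg).
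\]
The integral is finite by Condition \ref{cond}. Letting $\tau\to+\infty$, we get $y(\xi)=0$. Thus $W$ vanishes on $\Gamma$ for all real $u>\sigma'$, and by analyticity whenever $\Re(u)>\sigma'$. Theorem \ref{main} is proved.\qed

\section{An application}\label{application}

We apply the theorem, with $j=0$, to an equation whose Borel transform can be computed exactly:
\begin{equation}\label{example}
\prod_{\ell=2}^{n-1}\Big(\frac{\d}{\d\xi}-\omega_\ell u\Big)\bigg[\Big(\frac{\d}{\d\xi}-u\Big)\Big(\frac{\d}{\d\xi}-\omega_1u\Big)+\frac1{4\xi^2}\bigg]W=0.
\end{equation}
It has the form \eqref{ode}, where $\psi_k-\delta_{0,k}$ is a linear combination of the powers $(u\xi)^{-q}$ with $2\le q\le n-k$. Let $\varepsilon>0$ and $\Delta=\{\xi:\Re(\xi)<-\varepsilon\}$. Then Condition \ref{cond} holds with $\rho=1$ and with any $R,\sigma'>0$. We have $X_0=0$, and we may take $\Gamma_0(d)=\{\xi:\Re(\xi)<-d-\varepsilon\}$.

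The operator in square brackets annihilates $\e^{u\xi}\sum_{m\ge0}a_m(\xi)u^{-m}$ if $a_0=1$ and $\lambda_1a_{m+1}'=a_m''+a_m/(4\xi^2)$. In terms of the Pochhammer symbol, these relations are solved by
\[
a_m(\xi)=\frac{\big((\frac12)_m\big)^2}{m!}(-\lambda_1\xi)^{-m}.
\]
By Lemma \ref{reclemma}, $a_m=\mathsf{A}_{0,m}$. Hence \eqref{taylor} becomes
\[
F_0(t,\xi)=\frac{\partial}{\partial t}\,{}_2F_1\Big(\tfrac12,\tfrac12;1;-\frac t{\lambda_1\xi}\Big),
\]
and the radius of convergence is exactly $|\lambda_1\xi|=2|\xi|\sin(\pi/n)$. If $R>2d\sin(\pi/n)$ and $\varepsilon$ is small, this radius is less than $R$ at some points of $\Gamma_0(d)$. The restriction $R\le2d\sin(\pi/n)$ in Theorem \ref{main} is therefore sharp for every $n\ge2$.

\section{Discussion}\label{discussion}

We have derived the summability theorem of \cite{Nemes} from the single estimate \eqref{Hbound}. The factorial in that estimate comes from repeated integration with respect to $h$, against a weight of finite total mass. For this reason no smallness assumption is needed, and the exponential type $\sigma'$ is preserved. The convolution with $\partial_tQ$, which accounts for non-terminating expansions \eqref{psiexp}, costs only the term $(\sigma-\sigma')^{-1}$ in the constant $C_2$. The iteration never differentiates the unknown function, so there is no need to track derivatives of growing order.

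Gevrey-type estimates, which are the main labour in \cite{Nemes}, now come out as consequences. Indeed, \eqref{Fbound} and Cauchy's inequalities show that, for each $r<R$, the remainder \eqref{remainder} is $\mathcal{O}(N!\,(r|u|)^{-N})$, uniformly for $N\ge1$, $\Re(u)\ge\sigma$ and $\xi\in\Gamma_j(d)$.

Like the original theorem, our result does not describe the singularities of $F_j$ outside $U(R)$, nor the connection of solutions across Stokes curves.

\appendix

\section{Identification of the coefficients}\label{app}

Here we check that a formal solution normalised at infinity has the coefficients \eqref{rec}.

\begin{lemma}\label{reclemma}
Let $a_0=1$, and let $a_1,a_2,\dots$ be analytic on $\Gamma$. Suppose that, for $m\ge1$ and $s\ge0$, the function $a_m^{(s)}$ tends to $0$ along every ray $\mathscr{P}_j(\xi)$, $\xi\in\Gamma$. If $\exp(\omega_ju\xi+X_j)\sum_{m\ge0}a_mu^{-m}$ solves \eqref{ode} formally, then all the integrals in \eqref{rec} converge and $a_m=\mathsf{A}_{j,m}$.
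\end{lemma}

\begin{proof}
Put $a_m=0$ for $m<0$. After removal of the exponential factor, the formal equation is
\[
\bigg(\Big(\omega_j+\frac{\mathcal{D}}u\Big)^n-1-\sum_{k=0}^{n-2}\sum_{q\ge1}\frac{\psi_{k,q}}{u^q}\Big(\omega_j+\frac{\mathcal{D}}u\Big)^k\bigg)\sum_{m\ge0}\frac{a_m}{u^m}=0.
\]
Take the coefficient of $u^{-m-1}$, $m\ge1$, and multiply it by $\omega_j/n$. By \eqref{X}, the terms involving $a_m$ add up to $\mathcal{D}a_m-X_j'a_m=a_m'$. Hence
\[
-a_m'=\frac1n\sum_{p=2}^n\binom np\omega_j^{1-p}\mathcal{D}^pa_{m+1-p}-\frac1n\sum_{k=0}^{n-2}\sum_{p=0}^k\sum_{\substack{q\ge1\\p+q\ge2}}\binom kp\omega_j^{k+1-p}\psi_{k,q}\mathcal{D}^pa_{m+1-p-q}.
\]
Expanding the powers of $\mathcal{D}$ produces terms of two kinds. The first kind is a multiple of $a_{m+1-p}^{(p)}$ with $p\ge2$, which has a primitive tending to $0$ along $\mathscr{P}_j(\xi)$. The second kind is a function bounded on $\mathscr{P}_j(\xi)$, multiplied by some $\psi_{k,q}$ or by some $X_j^{(s)}$ with $s\ge1$. These factors are $\mathcal{O}((1+|\xi|)^{-1-\rho})$ on $\Gamma$, by Condition \ref{cond} and Cauchy's inequalities. Every term can therefore be integrated over $\mathscr{P}_j(\xi)$. The left-hand side integrates to $a_m(\xi)$, so the $a_m$ satisfy \eqref{rec}, and the lemma follows by induction on $m$.
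\end{proof}

\end{document}
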